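\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ms}{\medskip}

\begin{document}

\title[Free boundary regularity: a short proof]{A short proof of free boundary regularity for almost-minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

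\begin{abstract}
We give a short proof of the theorem of David, Engelstein and Toro on almost-minimizers of
\[
J(u)=\int_\Omega |\nabla u|^2+q_+^2\chi_{\{u>0\}}+q_-^2\chi_{\{u<0\}}.
\]
It says that the free boundary is locally Ahlfors-regular and uniformly rectifiable, and that in the one-phase case with H\"older continuous $q_+$ it is a $C^{1,\beta}$ graph near almost every point. We get the first statement by comparing the flux of $\nabla u$ through consecutive dyadic levels of $u$. We get the second by showing that $u-x_n$ almost minimizes the Dirichlet integral on the fixed set $\{u>0\}$, with no condition on the free boundary. Harmonic measure, Harnack inequalities and viscosity solutions are not needed. The proof extends the first statement to measurable coefficients, and gives the best possible $\beta$ in the second.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

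In \cite{DET} David, Engelstein and Toro described the free boundary of almost-minimizers for the functionals of Alt and Caffarelli \cite{AC} and of Alt, Caffarelli and Friedman \cite{ACF}. Starting from the Lipschitz bound of David and Toro \cite{DT}, they showed that it is uniformly rectifiable, and that in the one-phase case it is a $C^{1,\beta}$ hypersurface outside a closed null set.

The difficulty is that an almost-minimizer solves no equation. In \cite{DET} it is replaced by harmonic functions. To do so, one proves that the positivity set is non-tangentially accessible (NTA), iterates the boundary Harnack principle, estimates harmonic measure, and reworks the improvement of flatness of \cite{AC}. We show here that both conclusions can be reached from the Lipschitz bound by testing the almost-minimality on a few explicit competitors.

\ms
Let $\Omega\subset\R^n$ be open, $n\ge2$, and let $q_\pm\in L^\infty(\Omega)$. For a ball $B\subset\Omega$ put
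\[
J_B(v)=\int_B|\nabla v|^2+q_+^2\chi_{\{v>0\}}+q_-^2\chi_{\{v<0\}}.
\]
A \emph{competitor} for $u$ in $B$ is a function $v\in u+W^{1,2}_0(B)$. Given $\kappa>0$ and $\alpha\in(0,1]$, a function $u\in W^{1,2}_{\rm loc}(\Omega)$ is an \emph{almost-minimizer for $J$} if
\begin{equation}\label{am}
J_B(u)\le(1+\kappa r^\alpha)J_B(v)
\end{equation}
whenever $B=B(x,r)$, $\overline B\subset\Omega$, and $v$ is a competitor in $B$. It is an \emph{almost-minimizer for $J^+$} if moreover $u\ge0$ and $q_-\equiv0$. We write
\[
U=\{x\in\Omega\,;\,u(x)>0\},\qquad\Gamma=\Omega\cap\p U,\qquad\delta(x)=\dist(x,\Gamma),
\]
and $B_r=B(0,r)$. Throughout the paper we assume that
\begin{equation}\label{c0}
q_+\ge c_0>0\quad\text{on }\Omega.
\end{equation}

The main theorem of \cite{DET} has two parts, and we prove both. The first (Theorem~\ref{t:ur}) says that $\Gamma$ is locally Ahlfors-regular and contains big pieces of Lipschitz graphs. In \cite{DET} the $q_\pm$ are continuous, with $q_-\ge c_0$ or $0\le q_-\le q_+$; we only need \eqref{c0}. The second (Theorem~\ref{t:reg}) concerns $J^+$ with $q_+\in C^{0,\alpha}$. It says that the regular set $\cR$ is open and of full measure in $\Gamma$, and is a $C^{1,\beta}$ hypersurface. We obtain $\beta=\alpha/2$, which cannot be improved (Remark~\ref{r:sharp}).

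Each part rests on one observation. For a minimizer, the flux of $\nabla u$ through $\{u=t\}$ does not depend on $t$, up to lateral terms, and this bounds the size of $\Gamma$. For an almost-minimizer, the flux lost between the levels $t$ and $t/2$ can be estimated on balls of radius $t$. The number of these balls is controlled by the flux itself. So the flux grows at most by a factor $1+Ct^{\alpha/2}$ at each step, and stays bounded.

For the second part, take $q_+=1$ and $w=u-x_n$. Up to a boundary term, the energy of $u$ is $\int_U|\nabla w|^2$. There are two ways to modify $u$ without changing the form of this integral: we can lower $u$, which only shrinks $U$, or we can move its graph in the $x_n$ direction. Together they produce an arbitrary small perturbation $\phi$ of $w$, and give
\[
\int_U|\nabla w|^2\le(1+C\|\phi\|_\infty)\int_U|\nabla(w-\phi)|^2+\text{error}.
\]
Thus $w$ almost solves the Neumann problem on $U$, however rough $U$ may be, and we can approximate it in energy by a harmonic function.

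\begin{remark}
The simplest earlier proof of the second part that we know is due to De Silva and Savin \cite{DeS}, who also bound $\HH^{n-1}(\Gamma)$ in the one-phase case. They use auxiliary minimization problems to show that almost-minimizers obey a comparison principle at definite scales. From this they derive a partial Harnack inequality, and then follow De Silva's improvement of flatness \cite{De}, with $\beta\le\alpha/(n+4)$. Here the comparison principle is replaced by the inequality above, and the Harnack inequality by one integration by parts. When $n=2$ there is also a variational proof, based on an epiperimetric inequality \cite{SV,STV}. For the first part in the two-phase case and in all dimensions, we know of no proof other than that of \cite{DET}.

Several ingredients below are classical. The flux argument for minimizers goes back to \cite{AC}; see also \cite{CS}. Decay of an excess by harmonic approximation is De Giorgi's method for minimal surfaces \cite{DG}. The identity \eqref{calib} is the usual calibration of half-plane solutions, and the linearization of $u-x_n$ to a Neumann problem comes from \cite{De}. We also recall that a variational linearization for Bernoulli problems was announced by Andersson, Shahgholian and Weiss; we have not seen that work.
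\end{remark}

In Section~\ref{s:nd} we prove the non-degeneracy estimates, and in Section~\ref{s:ur} the first part of the theorem. Section~\ref{s:excess} contains the decay of the excess, and Section~\ref{s:reg} the second part. Besides textbook material, these sections quote only two results, both also quoted in \cite{DET}: the Lipschitz bound (Theorem~\ref{t:DT}) and a criterion for big pieces of Lipschitz graphs (Theorem~\ref{t:DJ}).

The theory of minimizers appears only in Section~\ref{s:sing}. There we check that our set $\cR$ is the one defined in \cite{DET}, and recover the bound on the dimension of $\Gamma\sm\cR$. We neither use nor reprove the intermediate results of \cite{DET} on the NTA property, harmonic measure and almost-monotonicity.

\section{Rescaling and non-degeneracy}\label{s:nd}

In this section we normalize almost-minimizers and show that $u$ is comparable to $\delta$ in $U$. We start from the following result.

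\begin{theorem}[{\cite[Theorems 5.1 and 8.1]{DT}}]\label{t:DT}
Let $u$ be an almost-minimizer for $J$ or $J^+$, and let $\overline B(x_0,4r_0)\subset\Omega$. Then $u$ is Lipschitz on $B(x_0,3r_0)$, with a constant that depends only on $n$, $\kappa$, $\alpha$, $\|q_\pm\|_\infty$, $r_0$ and a bound for $\int_{B(x_0,4r_0)}|\nabla u|^2$.
\end{theorem}

Let $M\ge1$ be larger than this constant, than $\|q_\pm\|_\infty$, and than $1/c_0$. For $B=B(x,r)\subset B(x_0,3r_0)$ we have $J_B(u)\le2M^2|B|$. So, with $K=2\kappa M^2|B_1|$, every competitor satisfies
\begin{equation}\label{add}
J_B(u)\le J_B(v)+Kr^{n+\alpha}.
\end{equation}
Indeed this is trivial if $J_B(v)\ge J_B(u)$, and follows from \eqref{am} otherwise.

\begin{defn}
An $M$-Lipschitz function $u$ on $\overline B_1$ is \emph{$\omega$-minimal} if, for some coefficients with $M^{-1}\le q_+\le M$ and $|q_-|\le M$, it satisfies \eqref{add} with $K=\omega$ in every ball $B\subset B_1$. We then define $U$, $\Gamma$ and $\delta$ with $\Omega=B_1$.
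\end{defn}

If $u$ satisfies \eqref{add} in all balls contained in $B(x,r)$, then $r^{-1}u(x+r\,\cdot)$ is $Kr^\alpha$-minimal. So statements about $\omega$-minimal functions with $\omega$ small apply to almost-minimizers in all small balls. In such statements and their proofs, constants depend only on $n$, $M$ and $\alpha$.

Estimates like the next ones appear in \cite[Section 10]{DT}. We include a proof, which needs no assumption on $q_-$.

\begin{lemma}\label{l:nd}
There are $\omega_0,c_1\in(0,1)$ such that if $u$ is $\omega_0$-minimal, $x\in\overline U$ and $B(x,r)\subset B_1$, then
\begin{gather}
\sup_{B(x,r)}u\ge c_1r\quad\text{and}\quad|U\cap B(x,r)|\ge c_1r^n,\label{nd1}\\
u(x)\ge c_1r\quad\text{or}\quad|B(x,r)\sm U|\ge c_1r^n.\label{nd2}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{nd1} we may assume, by continuity and scaling, that $x=0\in U$ and $r=1$. Set $m=\min(1,\sup_{B_1}u)$ and $d(s)=s^{-n}|U\cap B_s|$. We claim that
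\begin{equation}\label{dens}
d(1/2)\le Cm\,d(1)+C\omega_0.
\end{equation}
This is trivial if $m=1$. Otherwise take $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$, and use the competitor $v=u-\eta u_+$. It equals $u$ outside $U$ and vanishes on $U\cap B_{1/2}$. On $U$ it satisfies $v\ge0$ and $|\nabla v|^2\le|\nabla u|^2+Cm$. Hence $M^{-2}|U\cap B_{1/2}|\le Cm|U|+\omega_0$, which is \eqref{dens}.

Since $u$ is $M$-Lipschitz, $m^n\le Cd(1)$, and so $d(1/2)\le Cd(1)^{1+1/n}+C\omega_0$. Choose $\eps<|B_1|$ with $C\eps^{1/n}\le1/2$, and then $\omega_0$ with $C\omega_0\le\eps/2$. By scaling, $d(s)\le\eps$ implies $d(s/2)\le\eps$ for every $s\le1$. But $d(s)=|B_1|$ for $s$ small. Thus $d(s)>\eps$ for all $s\le1$, and \eqref{dens} gives $Cm\ge\eps/2$. This proves \eqref{nd1}.

Suppose that \eqref{nd2} fails however much we decrease $\omega_0$ and $c_1$. After scaling we get $\omega_k$-minimal functions $u_k$, with $\omega_k\to0$, such that $0\in\overline{U_k}$, $u_k(0)\to0$ and $|B_1\sm U_k|\to0$. A subsequence converges, uniformly and weakly in $W^{1,2}$, to a function $u_\infty\ge0$ with $u_\infty(0)=0$. By \eqref{nd1}, $u_\infty\not\equiv0$. For $0\le\phi\in C_c^\infty(B_1)$ and $t>0$, the competitor $u_k+t\phi$ is still positive on $U_k$, so in the limit
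\[
0\le2t\int\nabla u_\infty\cdot\nabla\phi+t^2\int|\nabla\phi|^2.
\]
Letting $t\to0$ we see that $u_\infty$ is superharmonic. This contradicts the strong minimum principle.
\end{proof}

If $0\in\Gamma$ and $x\in U\cap B_{1/2}$, we may take $r=\delta(x)$ in \eqref{nd2}. Therefore
\begin{equation}\label{nd3}
u\ge c_1\delta\quad\text{on }U\cap B_{1/2}.
\end{equation}

\section{Level sets and uniform rectifiability}\label{s:ur}

In this section we prove the first part of the theorem. The main point is the following bound on the neighborhoods of $\Gamma$.

\begin{proposition}\label{p:mink}
If $u$ is $\omega_0$-minimal and $0\in\Gamma$, then
\begin{equation}\label{mink}
|B_{1/8}\cap\{\delta<t\}|\le Ct\quad\text{for all }t>0.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\eta\in C_c^\infty(B_{1/4})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/8}$. Set $L=1+2/c_1$ and $t_0=1/(8L)$. For $0<t\le t_0$ let
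\[
\psi_t=\min\big(1,(u/t-1)_+\big),
\]
so that $\psi_t=0$ where $u\le t$ and $\psi_t=1$ where $u\ge2t$. We compare the flux with the size of a neighborhood of $\Gamma$, in the form
\[
F(t)=C_1+\int\nabla u\cdot\nabla(\eta\psi_t)\qquad\text{and}\qquad N(t)=1+\frac1t\int_{\{\delta<Lt\}}\eta,
\]
where $C_1=1+M\int|\nabla\eta|$. Since $\nabla u\cdot\nabla\psi_t=t|\nabla\psi_t|^2$,
\begin{equation}\label{Flow}
F(t)\ge1+t\int\eta|\nabla\psi_t|^2.
\end{equation}
We shall prove that
\begin{equation}\label{two}
N(t)\le CF(t)\qquad\text{and}\qquad F(t/2)-F(t)\le Ct^{\alpha/2}N(t).
\end{equation}
This is enough. Indeed it gives $F(t/2)\le(1+Ct^{\alpha/2})F(t)$, while $F(t_0)\le C$. So $F$, and then $N$, is bounded along the sequence $2^{-k}t_0$, and \eqref{mink} follows.

\ms
For the first inequality, let $y\in B_{1/4}$ satisfy $\delta(y)<Lt$, and pick $z\in\Gamma\cap B(y,Lt)$. Then $\psi_t(z)=0$. Since $c_1L>2$, \eqref{nd1} shows that $\psi_t=1$ somewhere in $B(z,Lt)$. As $\psi_t$ is $M/t$-Lipschitz, each of the sets $\{\psi_t\le1/3\}$ and $\{\psi_t\ge2/3\}$ fills a fixed proportion of $B(y,2Lt)$. By Poincar\'e's inequality,
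\[
1\le Ct^2\fint_{B(y,2Lt)}|\nabla\psi_t|^2.
\]
Multiply by $\eta(y)/t$ and integrate over these $y$. Since $\eta(y)\le\eta+Ct$ on $B(y,2Lt)$, Fubini's theorem and \eqref{Flow} give
\[
N(t)-1\le Ct\int_{B_1}(\eta+t)|\nabla\psi_t|^2\le CF(t).
\]

For the second inequality we first work in one ball $B(y,t)\subset B_1$. Let $\varphi$ be $\lambda$-Lipschitz and supported in $B(y,t)\cap\{u\ge t/2\}$, and set $s=t^{\alpha/2}/(4\lambda)$. Then $s|\varphi|\le t/4$, so the competitor $u-s\varphi$ has the same sign as $u$ everywhere. By \eqref{add}, $2s\int\nabla u\cdot\nabla\varphi\le s^2\lambda^2|B_t|+t^{n+\alpha}$, and so
\begin{equation}\label{local}
\int\nabla u\cdot\nabla\varphi\le C\lambda\,t^{n+\alpha/2}.
\end{equation}
Now $F(t/2)-F(t)=\int\nabla u\cdot\nabla\phi$, where $\phi=\eta(\psi_{t/2}-\psi_t)$ is supported in $\{t/2\le u\le2t\}$. Take $\rho\in C_c^\infty(B_t)$ with $\int\rho=1$ and $|\rho|+t|\nabla\rho|\le Ct^{-n}$, and write
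\[
\phi=\int\varphi_y\,dy,\qquad\varphi_y=\phi\,\rho(\cdot-y).
\]
If $\varphi_y\not\equiv0$, then $y\in B_{1/2}$, and $\delta(y)<t+2t/c_1=Lt$ by \eqref{nd3}. Moreover $|\nabla\varphi_y|\le Ct^{-n-1}(\eta(y)+t)$. We apply \eqref{local} to each $\varphi_y$ and get
\[
F(t/2)-F(t)\le Ct^{\alpha/2-1}\int_{B_{1/2}\cap\{\delta<Lt\}}(\eta(y)+t)\,dy\le Ct^{\alpha/2}N(t).
\]
This proves \eqref{two}.
\end{proof}

To pass from size to rectifiability we use the following criterion. A $C$-Lipschitz graph means the graph of a $C$-Lipschitz function over some hyperplane.

\begin{theorem}[\cite{Da,DaJ}]\label{t:DJ}
Let $\Sigma\subset\R^n$ be closed and $A\ge1$. Suppose that for all $y\in\Sigma$ and $t>0$,
\begin{enumerate}
\item[(i)] $A^{-1}t^{n-1}\le\HH^{n-1}(\Sigma\cap B(y,t))\le At^{n-1}$;
\item[(ii)] $B(y,t)$ contains two balls of radius $t/A$ that lie in different components of $\R^n\sm\Sigma$.
\end{enumerate}
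Then there is $C=C(n,A)$ such that for all $y\in\Sigma$ and $t>0$, some $C$-Lipschitz graph $G$ satisfies $\HH^{n-1}(\Sigma\cap G\cap B(y,t))\ge C^{-1}t^{n-1}$. In particular $\Sigma$ is uniformly rectifiable.
\end{theorem}

\begin{theorem}\label{t:ur}
Let $q_\pm\in L^\infty(\Omega)$ satisfy \eqref{c0}, and let $u$ be an almost-minimizer for $J$ or $J^+$. Let $x_0\in\Gamma$, $\overline B(x_0,4r_0)\subset\Omega$ and $0<r\le r_0$. Then
\[
C^{-1}r^{n-1}\le\HH^{n-1}(\Gamma\cap B(x_0,r))\le Cr^{n-1},
\]
the set $\Gamma\cap B(x_0,r)$ is contained in a uniformly rectifiable set, and there is a $C$-Lipschitz graph $G$ with
\[
\HH^{n-1}(\Gamma\cap G\cap B(x_0,r))\ge C^{-1}r^{n-1}.
\]
All constants depend only on $c_0$ and the quantities listed in Theorem~\ref{t:DT}.
\end{theorem}

\begin{proof}
First let $u$ be $\omega_0$-minimal with $0\in\Gamma$. By \eqref{mink}, for $t$ small a $t$-separated subset of $\Gamma\cap B_{1/16}$ has at most $Ct^{1-n}$ points. Hence $\HH^{n-1}(\Gamma\cap B_{1/16})\le C$.

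By \eqref{nd1} and the Lipschitz bound, $U$ contains a ball of some fixed radius $c>0$. So does $B_1\sm\overline U$: indeed $|B_{1/8}\sm U|\ge c_18^{-n}$ by \eqref{nd2}, and by \eqref{mink} this set is not contained in $\{\delta<c\}$ if $c$ is small. Every segment from one ball to the other meets $\Gamma$. Projecting along the line through their centers, we get $\HH^{n-1}(\Gamma)\ge C^{-1}$.

Return to the almost-minimizer, and choose $r_1\le r_0$ with $Kr_1^\alpha\le\omega_0$. What we just proved applies, after rescaling, in every ball of radius at most $r_1$ centered on $\Gamma\cap B(x_0,2r_0)$. We use a bounded covering for the upper bound, and let the constants depend on $r_0/r_1$. We find that for $y\in\Gamma\cap B(x_0,r_0)$ and $t\le r_0$,
\begin{gather}
C^{-1}t^{n-1}\le\HH^{n-1}(\Gamma\cap B(y,t))\le Ct^{n-1},\label{ar}\\
B(y,t)\cap U\ \text{ and }\ B(y,t)\sm\overline U\ \text{ both contain a ball of radius }t/C.\label{cork}
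\end{gather}

We localize Theorem~\ref{t:DJ} with the same device as \cite{DET}. Let $B=B(x_0,r)$, let $P$ be a hyperplane tangent to $B$, and set
\[
\Sigma=(\Gamma\cap B)\cup\p B\cup P.
\]
Since $\Sigma\cap B=\Gamma\cap B$, it suffices to check (i) and (ii). The upper bound in (i) follows from \eqref{ar}. Let $y\in\Sigma$ and $t>0$. If $B(y,t/2)\subset B$, the lower bound and (ii) follow from \eqref{ar} and \eqref{cork}.

Otherwise $B(y,t/2)$ meets $\p B\cup P$. So $B(y,t)$ contains a ball $B(z,t/4)$ such that either $z\in P$, or $z\in\p B$ and $t\le8r$. This gives the lower bound, and completes the proof of (i). It also gives two balls of radius $t/C$ in $B(y,t)$ that are separated by $P$ or by $\p B$. By (i), the points of $B(y,t)$ within distance $\tau t$ of $\Sigma$ have measure at most $C\tau t^n$. Taking $\tau$ small, we find in each of the two balls a ball of radius $\tau t$ that misses $\Sigma$. This proves (ii).
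\end{proof}

\section{The excess and its decay}\label{s:excess}

In this section we study the one-phase functional with constant coefficient,
\[
I_B(v)=\int_B|\nabla v|^2+\chi_{\{v>0\}}.
\]
For $v\ge0$ and $e\in\Sph$, expanding the square gives
\begin{equation}\label{calib}
I_B(v)=\int_{B\cap\{v>0\}}|\nabla v-e|^2+2\int_B e\cdot\nabla v.
\end{equation}
The last term depends only on the trace of $v$ on $\p B$. We fix $\Lambda\ge1$ for the whole section.

\begin{defn}
We write $u\in\cP(\omega)$ if $u\ge0$ is $\Lambda$-Lipschitz on $\overline B_1$, the origin lies on the boundary of $U=B_1\cap\{u>0\}$,
\begin{equation}\label{P1}
\sup_{B(x,r)}u\ge r/\Lambda\quad\text{when }x\in\overline U\text{ and }B(x,r)\subset B_1,
\end{equation}
and $I_{B_1}(u)\le I_{B_1}(v)+\omega$ for every competitor $v$ in $B_1$. The \emph{excess} of $u$ in $B_r$ is
\[
E(u,r)=\min_{e\in\Sph}\ r^{-n}\int_{U\cap B_r}|\nabla u-e|^2.
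\]
\end{defn}

We first check that a function with small excess is flat. No rate is needed.

\begin{lemma}\label{l:flat}
For each $\sigma\in(0,1)$ there is $\eps=\eps(n,\Lambda,\sigma)>0$ such that if $u\in\cP(\omega)$, $e\in\Sph$ and $\int_U|\nabla u-e|^2\le\eps$, then
\begin{equation}\label{flat}
(x\cdot e-\sigma)_+\le u(x)\le(x\cdot e+\sigma)_+\quad\text{for }x\in B_{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Take $e=e_n$. By compactness, it is enough to prove \eqref{flat} for $k$ large when $\int_{U_k}|\nabla u_k-e_n|^2\to0$ and $u_k\to u_\infty$ uniformly.

Let $V$ be a component of $B_1\cap\{u_\infty>0\}$. Its compact subsets lie in $U_k$ for $k$ large, so $u_\infty=x_n-a$ on $V$ for some constant $a$. Then $V$ is open and closed in the convex set $B_1\cap\{x_n>a\}$, hence equal to it. Any two such sets meet, so there is at most one component. Since $u_\infty(0)=0$, and $\sup_{B_r}u_\infty>0$ for all $r$ by \eqref{P1}, we get $u_\infty=(x_n)_+$.

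For $k$ large, $|u_k-(x_n)_+|<\sigma/(2\Lambda)$. By \eqref{P1} with $r=\sigma/2$, this forces $u_k=0$ on $B_{1/2}\cap\{x_n\le-\sigma/2\}$, and \eqref{flat} follows.
\end{proof}

The next lemma is the only place in this section where minimality is used. Notice that $\phi$ need not vanish on the free boundary.

\begin{lemma}\label{l:key}
There are $\sigma_0,C>0$, depending only on $n$, with the following property. Let $u\in\cP(\omega)$ and $w=u-x_n$. If $\phi$ is Lipschitz, supported in $B_{1/2}$, and $|\phi|\le\sigma\le\sigma_0$ on $U$, then
\[
\int_U|\nabla w|^2\le(1+C\sigma)\int_U|\nabla(w-\phi)|^2+\omega.
\]
\end{lemma}

\begin{proof}
Truncating $\phi$, we may assume that $|\phi|\le\sigma$ everywhere. Fix $0\le\zeta\in C_c^\infty(B_1)$ with $\zeta=1$ on $B_{1/2}$, so that $\phi+\sigma\zeta\ge0$. For $\sigma_0$ small, $\Phi(x)=x-\sigma\zeta(x)e_n$ is a diffeomorphism of $B_1$. Define a competitor $v$ by
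\[
v\circ\Phi=(u-\phi-\sigma\zeta)_+.
\]
The set $V=\{v\circ\Phi>0\}$ is contained in $U$. On $V$ the two terms $\sigma\zeta$ cancel:
\[
(v-x_n)\circ\Phi=(u-\phi-\sigma\zeta)-(x_n-\sigma\zeta)=w-\phi.
\]
We use \eqref{calib} for $u$ and $v$, and then change variables. Since $|D\Phi-\mathrm{Id}|\le C\sigma$,
\[
\int_U|\nabla w|^2-\omega\le\int_{\Phi(V)}|\nabla(v-x_n)|^2\le(1+C\sigma)\int_V|\nabla(w-\phi)|^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:decay}
There are $\theta=\theta(n)\in(0,1/8)$ and $\eps_0=\eps_0(n,\Lambda)>0$ such that if $u\in\cP(\omega)$ and $E(u,1)\le\eps_0$, then
\[
E(u,\theta)\le\frac\theta2\,E(u,1)+\frac{\omega}{\eps_0}.
\]
\end{proposition}

\begin{proof}
The constant $\theta$ will be chosen at the end. If no $\eps_0$ works, there are $u_k\in\cP(\omega_k)$ with
\begin{equation}\label{contra}
\eps_k^2:=E(u_k,1)\to0\qquad\text{and}\qquad E(u_k,\theta)>\frac\theta2\,\eps_k^2+k\omega_k.
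\end{equation}
Since $E(u_k,\theta)\le\theta^{-n}\eps_k^2$, we have $\eps_k>0$ and $\omega_k/\eps_k^2\to0$. After a rotation, $e_n$ is optimal for $E(u_k,1)$. By Lemma~\ref{l:flat}, $u_k$ satisfies \eqref{flat} with $e=e_n$ and $\sigma=\sigma_k\to0$.

Set $D_s=B_{1/2}\cap\{x_n>s\}$. By \eqref{flat}, $D_{\sigma_k}\subset U_k\cap B_{1/2}\subset D_{-\sigma_k}$. Let $a_k$ be the mean of $u_k-x_n$ on $D_{1/4}$, and put
\[
g_k=\frac{u_k-x_n-a_k}{\eps_k}.
\]
Then $\int_{U_k}|\nabla g_k|^2=1$, and $\eps_k|g_k|\le2\sigma_k$ on $U_k\cap B_{1/2}$. We apply the theorems of Poincar\'e and Rellich on the convex sets $D_s$ and pass to a subsequence. We get $h\in W^{1,2}(D_0)$, with $\int_{D_0}|\nabla h|^2\le1$, such that
\begin{equation}\label{weak}
\begin{gathered}
g_k\to h\ \text{ in }L^2(D_s)\text{ for each }s>0,\\
\chi_{U_k}\nabla g_k\rightharpoonup\chi_{D_0}\nabla h\ \text{ weakly in }L^2(B_{1/2}).
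\end{gathered}
\end{equation}

\ms\noindent\emph{Step 1: the equation for $h$.}
Let $\psi_k$ be Lipschitz functions supported in $B_{1/2}$, with $\int_{U_k}|\nabla\psi_k|^2\le A<\infty$ and $\eps_k\sup_{U_k}|\psi_k|\to0$. For fixed $t\in\R$, apply Lemma~\ref{l:key} with $\phi=t\eps_k\psi_k$ and divide by $\eps_k^2$. This gives $2t\int_{U_k}\nabla g_k\cdot\nabla\psi_k\le At^2+o(1)$. Since $t$ may be small and of either sign,
\begin{equation}\label{fv}
\int_{U_k}\nabla g_k\cdot\nabla\psi_k\to0.
\end{equation}
In particular $\int_{D_0}\nabla h\cdot\nabla\psi=0$ for all $\psi\in C_c^\infty(B_{1/2})$. So the extension of $h$ that is even in $x_n$ is harmonic in $B_{1/2}$; we still call it $h$. The vector $p=\nabla h(0)$ is orthogonal to $e_n$, and
\begin{equation}\label{harm}
|\nabla h-p|\le C_n\theta\quad\text{on }B_\theta.
\end{equation}
We set $f_k=g_k-h$.

\ms\noindent\emph{Step 2: $\int_{U_k\cap B_{1/4}}f_k^2\to0$.}
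We have to exclude concentration near the free boundary. Choose $\eta\in C_c^\infty(B_{1/2})$ with $\eta=1$ on $B_{1/4}$ and $\p_n\eta=0$ on $\{|x_n|\le1/4\}$; a product of cutoffs in $(x_1,\dots,x_{n-1})$ and in $x_n$ will do. Set $F_k=\eta f_k$ and $X_k=\|F_k\|_{L^2(U_k)}$.

Within $U_k$, the function $f_k\p_n\eta$ vanishes outside $D_{1/4}$. So \eqref{weak} gives $\|\p_nF_k\|_{L^2(U_k)}\le C$. Also $\eps_k\sup_{U_k}|F_k|\to0$. Fix $s>0$. The integral of $\p_n\big(\min(u_k,s)F_k^2\big)$ is zero, and $\p_nu_k=1+\eps_k\p_ng_k$. Therefore
\begin{align*}
\int_{\{0<u_k<s\}}F_k^2&=-\int_{\{0<u_k<s\}}\eps_kF_k^2\,\p_ng_k-2\int_{U_k}\min(u_k,s)F_k\,\p_nF_k\\
&\le(o(1)+Cs)X_k
\end{align*}
by Cauchy--Schwarz. The set $B_{1/2}\cap\{u_k\ge s\}$ lies in $D_{s/2}$ for $k$ large, and $F_k\to0$ in $L^2(D_{s/2})$. Hence $X_k^2\le o(1)+(o(1)+Cs)X_k$, and $\limsup X_k\le Cs$. Since $s$ is arbitrary, $X_k\to0$.

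\ms\noindent\emph{Step 3: $\int_{U_k\cap B_{1/8}}|\nabla f_k|^2\to0$.}
Take $0\le\xi\in C_c^\infty(B_{1/4})$ with $\xi=1$ on $B_{1/8}$, and write
\[
\int_{U_k}\xi|\nabla f_k|^2=\int_{U_k}\nabla g_k\cdot\nabla(\xi f_k)-\int_{U_k}f_k\nabla g_k\cdot\nabla\xi-\int_{U_k}\xi\nabla h\cdot\nabla f_k.
\]
By Step 2, $\psi_k=\xi f_k$ is admissible in \eqref{fv}, so the first term tends to $0$. The second tends to $0$ by Step 2. So does the third, because $\chi_{U_k}\nabla f_k\rightharpoonup0$ by \eqref{weak}.

\ms
To conclude, let $\nu_k$ be the unit vector in the direction of $e_n+\eps_kp$. Since $p\perp e_n$, we have $\nu_k=e_n+\eps_kp+O(\eps_k^2)$, and so
\[
\eps_k^{-1}(\nabla u_k-\nu_k)=\nabla f_k+(\nabla h-p)+O(\eps_k).
\]
By Step 3 and \eqref{harm}, $\limsup\eps_k^{-2}E(u_k,\theta)\le|B_1|C_n^2\theta^2$. If $\theta$ is so small that $|B_1|C_n^2\theta<1/2$, this contradicts \eqref{contra}.
\end{proof}

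\section{Regularity of the one-phase free boundary}\label{s:reg}

In this section we prove the second part of the theorem. From now on $u$ is an almost-minimizer for $J^+$ in $\Omega$, and
\begin{equation}\label{hold}
q_+\in C^{0,\alpha}(\Omega)\cap L^\infty(\Omega),\qquad q_+\ge c_0>0.
\end{equation}
If the H\"older exponent of $q_+$ differs from the exponent in \eqref{am}, let $\alpha$ be the smaller of the two. For $x\in\Gamma$ and $r$ small, set
\[
u_{x,r}(y)=\frac{u(x+ry)}{q_+(x)\,r},\qquad E(x,r)=\min_{e\in\Sph}\ r^{-n}\int_{U\cap B(x,r)}\Big|\frac{\nabla u}{q_+(x)}-e\Big|^2.
\]
Thus $E(x,sr)=E(u_{x,r},s)$, and $E(x,r)$ is continuous in $x$.

Replacing $q_+$ by $q_+(x)$ changes $J_{B(x,r)}$ by at most $Cr^{n+\alpha}$. So by Theorem~\ref{t:DT}, \eqref{add} and \eqref{nd1}, for $x$ in any given compact subset of $\Gamma$ we have
\begin{equation}\label{inP}
u_{x,r}\in\cP(K_1r^\alpha)\quad\text{for }0<r\le r_1,
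\end{equation}
with constants $\Lambda$, $K_1$ and $r_1$ that do not depend on $x$.

\begin{defn}\label{d:R}
A \emph{blow-up limit} of $u$ at $x_0\in\Gamma$ is a locally uniform limit on $\R^n$ of a sequence $u_{x_0,r_k}$ with $r_k\to0$. We say that $x_0$ is \emph{regular}, and write $x_0\in\cR$, if some blow-up limit at $x_0$ is a half-plane solution $(y\cdot e)_+$, $e\in\Sph$.
\end{defn}

Every sequence $r_k\to0$ has a subsequence along which the $u_{x_0,r_k}$ converge, and the limit is Lipschitz on $\R^n$. We first iterate Proposition~\ref{p:decay}.

\begin{proposition}\label{p:eps}
For each compact set $Z\subset\Gamma$ there are $\eps_0,r_2>0$ with the following property. Suppose that $x_0\in Z$ and $E(x_0,\rho)<\eps_0$ for some $\rho\le r_2$. Then, in a neighborhood of $x_0$, $\Gamma$ is the graph of a $C^{1,\alpha/2}$ function. At each point $x$ of this graph, $u_{x,r}$ converges to a half-plane solution as $r\to0$.
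\end{proposition}

\begin{proof}
Use \eqref{inP} on a compact neighborhood of $Z$ in $\Gamma$. Let $\theta$ and $\eps_0$ come from Proposition~\ref{p:decay}, and choose $r_2\le r_1$ with $K_1r_2^\alpha\le\theta\eps_0^2/2$. By continuity, $E(x,\rho)<\eps_0$ for $x$ in a neighborhood $\Gamma'$ of $x_0$ in $\Gamma$, which we take of diameter at most $\rho/2$. Then $E(x,\theta^j\rho)\le\eps_0\theta^{j\alpha}$ for all $j\ge0$. Indeed, by induction,
\[
E(x,\theta^{j+1}\rho)\le\frac\theta2\,\eps_0\theta^{j\alpha}+\frac{K_1\rho^\alpha}{\eps_0}\,\theta^{j\alpha}\le\eps_0\theta^{j\alpha+1}\le\eps_0\theta^{(j+1)\alpha}.
\]
Now let constants depend also on $u$, $Z$ and $\rho$. For $x\in\Gamma'$ and $r\le\rho$ we have found vectors $p(x,r)$, of length $q_+(x)$, such that
\[
\int_{U\cap B(x,r)}|\nabla u-p(x,r)|^2\le Cr^{n+\alpha}.
\]
If $z\in\Gamma'$, $r/2\le r'\le r$ and $B(z,r')\subset B(x,r)$, the volume bound in \eqref{nd1} gives $|p(x,r)-p(z,r')|\le Cr^{\alpha/2}$. Taking $z=x$, we find a unit vector $\nu(x)$ with $|p(x,r)-q_+(x)\nu(x)|\le Cr^{\alpha/2}$. Taking $r=2r'=2|x-z|$, we see that $q_+\nu$, and hence $\nu$, is H\"older continuous on $\Gamma'$ with exponent $\alpha/2$.

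By Lemma~\ref{l:flat} there is a function $\sigma(r)$, which tends to $0$ with $r$, such that
\begin{equation}\label{trap}
\big(y\cdot\nu(x)-\sigma(r)\big)_+\le u_{x,r}(y)\le\big(y\cdot\nu(x)+\sigma(r)\big)_+\quad\text{for }x\in\Gamma',\ y\in B_{1/2}.
\end{equation}
So $u_{x,r}$ converges to $(y\cdot\nu(x))_+$, on $B_{1/2}$ and by scaling on every ball. With $r=4|z-x|$, \eqref{trap} also gives
\begin{equation}\label{tang}
|(z-x)\cdot\nu(x)|\le4\sigma(4|z-x|)\,|z-x|\quad\text{for }x,z\in\Gamma'\text{ close to each other}.
\end{equation}
Choose coordinates with $\nu(x_0)=e_n$, and consider a small vertical cylinder centered at $x_0$, whose height equals its diameter. Each of its vertical segments meets $\Gamma$, by \eqref{trap} at $x_0$. Any two points of $\Gamma$ in the cylinder satisfy $|z_n-x_n|\le|z-x|/2$, by \eqref{tang} and the continuity of $\nu$. Thus $\Gamma$ is a Lipschitz graph there. By \eqref{tang} this graph is differentiable at every point, with normal $\nu$, so it is of class $C^{1,\alpha/2}$.
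\end{proof}

To see that the excess is small at regular points we use a standard compactness lemma (compare \cite[Section 9]{DT}).

\begin{lemma}\label{l:blow}
Let $u_\infty=\lim u_k$, where $u_k=u_{x_0,r_k}$, be a blow-up limit. Then $u_\infty$ is a global minimizer, that is, it minimizes $I_B$ among its competitors in every ball $B$. Moreover $I_B(u_k)\to I_B(u_\infty)$, and for $e\in\Sph$,
\begin{equation}\label{Econv}
\int_{B\cap\{u_k>0\}}|\nabla u_k-e|^2\to\int_{B\cap\{u_\infty>0\}}|\nabla u_\infty-e|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be a competitor for $u_\infty$ in $B$, and let $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$. Then $v_k=v+(1-\eta)(u_k-u_\infty)$ is a competitor for $u_k$, so $I_B(u_k)\le I_B(v_k)+o(1)$ by \eqref{add} and \eqref{hold}. As the $u_k$ are uniformly Lipschitz and converge uniformly,
\[
\limsup I_B(u_k)\le I_B(v)+C\int_{B\cap\{\eta<1\}}(1+|\nabla v|^2),
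\]
with $C$ independent of $\eta$. The last term can be made arbitrarily small. By lower semicontinuity, $I_B(u_\infty)\le\liminf I_B(u_k)$. So $u_\infty$ is a minimizer, and the choice $v=u_\infty$ shows that the energies converge. Finally \eqref{Econv} follows from \eqref{calib}.
\end{proof}

We also need the slope of a flat minimizer:
\begin{equation}\label{slope}
\text{if $a>0$ and $a(y_n)_+$ is a global minimizer, then $a=1$.}
\end{equation}
Indeed, compose this function with the inverse of $y\mapsto y+t\zeta(y)e_n$, where $\zeta\in C_c^\infty(B_1)$. The derivative of $I_{B_1}$ at $t=0$ is $(1-a^2)\int_{\{y_n>0\}}\p_n\zeta$, and it must vanish for every $\zeta$.

\begin{theorem}\label{t:reg}
Let $u$ be an almost-minimizer for $J^+$ in $\Omega$, with $q_+$ as in \eqref{hold}. Then $\cR$ is open in $\Gamma$, and is an $(n-1)$-dimensional submanifold of class $C^{1,\alpha/2}$. It contains the reduced boundary $\Omega\cap\p^*U$, and $\HH^{n-1}(\Gamma\sm\cR)=0$.
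\end{theorem}

\begin{proof}
If $x_0\in\cR$, then $E(x_0,r_k)\to0$ along some sequence $r_k\to0$, by \eqref{Econv}. So the first assertion follows from Proposition~\ref{p:eps}.

By Theorem~\ref{t:ur}, $\Gamma$ has locally finite $\HH^{n-1}$-measure. By \eqref{cork}, it is the measure-theoretic boundary of $U$ in $\Omega$. The theorems of Federer and De Giorgi \cite[Chapter 5]{EG} then show that $U$ has locally finite perimeter, and that $\HH^{n-1}(\Gamma\sm\p^*U)=0$. They also show that for $x_0\in\Omega\cap\p^*U$, the sets $r^{-1}(U-x_0)$ converge in $L^1_{\rm loc}$ to a half-space, say $H=\{y_n>0\}$. It remains to prove that such a point is regular.

Let $u_\infty=\lim u_k$ be a blow-up limit at $x_0$. By uniform convergence it vanishes outside $H$. Suppose that $B(y,2s)\subset H$. We can pick $y_k\to y$ with $u_k(y_k)>0$, and then $|B(y_k,s)\sm\{u_k>0\}|\to0$. By \eqref{nd2}, $u_k(y_k)\ge c_1s/q_+(x_0)$ for $k$ large. Thus $u_\infty$ is positive in $H$ and, being a minimizer, harmonic there. Its odd reflection is a Lipschitz harmonic function on $\R^n$, hence linear. So $u_\infty=a(y_n)_+$ with $a>0$, and $a=1$ by \eqref{slope}.
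\end{proof}

\begin{remark}\label{r:sharp}
The exponent $\beta=\alpha/2$ is optimal, because every $C^{1,\beta}$ graph $\Gamma$ is locally the free boundary of an almost-minimizer with $q_+=1$. (Almost-minimizers with prescribed free boundaries were constructed earlier in \cite{DEST}, by means of regularized distances.)

Indeed, Whitney's extension theorem gives $d\in C^{1,\beta}$ with $d=0$ and $|\nabla d|=1$ on $\Gamma$. Take $u=d_++Ad_+^{1+\beta}$, with $A$ large, in a small ball $\Omega$ centered on $\Gamma$. Then $\nabla u\in C^{0,\beta}(\overline U)$, and $|\nabla u|\ge1$ in $U$, with equality on $\Gamma$. Given a ball $B$ of radius $r$ that meets $U$, let $p$ be the value of $\nabla u$ at a point of $B\cap\Gamma$, or at any point of $B$ if $B\subset U$. For $v\ge0$,
\[
I_B(v)=\int_{B\cap\{v>0\}}|\nabla v-p|^2+(1-|p|^2)\,|B\cap\{v>0\}|+2\int_Bp\cdot\nabla v.
\]
In both cases, every competitor $v\ge0$ satisfies $I_B(u)-I_B(v)\le\int_{B\cap U}|\nabla u-p|^2\le Cr^\alpha I_B(u)$. Since $r$ is small, this implies \eqref{am}.
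\end{remark}

\section{The Weiss density and the singular set}\label{s:sing}

In this section we keep the assumptions of Section~\ref{s:reg}, and use known facts about minimizers to complete the comparison with \cite{DET}. The arguments are standard ones; they follow \cite{W} and \cite{DET}. Set
\[
W(v,r)=r^{-n}I_{B_r}(v)-r^{-n-1}\int_{\p B_r}v^2.
\]
In \cite{DET}, regular points are defined by the condition
\begin{equation}\label{weiss}
\lim_{r\to0}W(u_{x_0,r},1)=|B_1|/2.
\end{equation}
To see that this gives the same set we quote two results.
\begin{enumerate}
\item[(a)] If $v$ is a global minimizer, $v(0)=0$, and $W(v,\cdot)$ is constant, then $v$ is homogeneous of degree $1$ \cite{W}.
\item[(b)] If $g\ge0$ is Lipschitz on $\Sph$ and $\{g>0\}$ covers at most half of the sphere, then $\int|\nabla g|^2\ge(n-1)\int g^2$. Equality holds only if $g$ is a multiple of some $(y\cdot e)_+$. This is the Faber--Krahn inequality on the sphere \cite{Sp,BZ}.
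\end{enumerate}

\begin{lemma}
A point $x_0\in\Gamma$ lies in $\cR$ if and only if \eqref{weiss} holds.
\end{lemma}

\begin{proof}
If $x_0\in\cR$, all its blow-up limits are half-plane solutions, by Proposition~\ref{p:eps}. For these $W=|B_1|/2$, and \eqref{weiss} follows from Lemma~\ref{l:blow}.

Conversely, assume \eqref{weiss} and let $v$ be a blow-up limit. By Lemma~\ref{l:blow}, $W(v,r)=|B_1|/2$ for all $r$, so $v$ is homogeneous by (a). As $v$ is harmonic where it is positive, an integration by parts gives $\int_{B_1}|\nabla v|^2=\int_{\p B_1}v^2$. Hence $|B_1\cap\{v>0\}|=W(v,1)=|B_1|/2$. In polar coordinates, the same identity says that the restriction of $v$ to $\Sph$ gives equality in (b). So $v=a(y\cdot e)_+$, and $a=1$ by \eqref{slope}.
\end{proof}

Let $k^*$ be the first dimension in which some nonzero global minimizer is homogeneous of degree $1$ and is not a half-plane solution. It is known that $5\le k^*\le7$ \cite{CJK,JS,DeJ}, and the recent preprint \cite{O} gives $k^*=7$. Weiss \cite{W} proved the next statement for minimizers, and we deduce it from that case.

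\begin{theorem}
Set $\cS=\Gamma\sm\cR$. If $n<k^*$, and in particular if $n\le4$, then $\cS$ is empty. If $n\ge k^*$, then $\HH^s(\cS)=0$ for every $s>n-k^*$.
\end{theorem}

\begin{proof}
Let $x_0\in\cS$, let $u_\infty=\lim u_{x_0,r_k}$ be a blow-up limit, and call $\cS_\infty$ its singular set. Put $\cS_k=\overline B_1\cap r_k^{-1}(\cS-x_0)$. We claim that if $y_k\in\cS_k$ and $y_k\to y$ along a subsequence, then $y\in\cS_\infty$.

Indeed $u_\infty(y)=0$. For each $t>0$, Proposition~\ref{p:eps} gives $E(x_0+r_ky_k,tr_k)\ge\eps_0$ for $k$ large. By \eqref{Econv}, the Lipschitz bound and the continuity of $q_+$,
\[
t^{-n}\int_{B(y,t)\cap\{u_\infty>0\}}|\nabla u_\infty-e|^2\ge\eps_0\quad\text{for all }t>0\text{ and }e\in\Sph.
\]
So $y$ is a free boundary point of $u_\infty$. It is not regular, by Lemma~\ref{l:blow} applied to $u_\infty$.

In particular $0\in\cS_\infty$, which is impossible if $n<k^*$. If $n\ge k^*$ and $s>n-k^*$, we can cover $\cS_\infty$ by open balls of radii $t_i$ with $\sum t_i^s$ as small as we wish. By the claim, these balls cover $\cS_k$ for $k$ large. Thus the Hausdorff content satisfies $r^{-s}\HH^s_\infty(\cS\cap\overline B(x_0,r))\to0$ as $r\to0$, for every $x_0\in\cS$. By the density theorem \cite[2.10.19]{F}, $\HH^s(\cS)=0$.
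\end{proof}

\end{document}
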